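\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Conditions}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf 1}
\newcommand{\oPo}{\stackrel{p}{\longrightarrow}}
\newcommand{\oDo}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}

\title{\Large\bf When Is Studentization Free?\\
Randomization-Based Inference for the Average Treatment Effect\\
in General Designs and under Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

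\begin{document}
\maketitle

\begin{center}{\bf Summary}\end{center}
\noindent
A randomization test is exact for the sharp null hypothesis in every experiment.
For several classical designs, studentization also makes it asymptotically valid
for the weak null hypothesis of zero average effect, without loss of local power.
We determine when this is possible within a broad class of designs that satisfy a
central limit theorem, with or without interference. Join two units by an edge if
some pair of their exposures can never occur together. If this graph contains no
expander of linear size, an explicit studentized randomization test has all three
properties. If it contains one, no test of any kind is both valid and as powerful
as Fisher's. The same criterion decides whether a conservative variance estimator
can be consistent in the absence of effects. For network experiments the answer is
positive on lattices and planar networks and negative on random regular networks.

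\medskip
\noindent{\bf Keywords:} Expander graph; Horvitz--Thompson estimator; Interference;
Permutation technique; Studentization; Weak null hypothesis.

\section{Introduction}

The usual target of a randomized experiment on $n$ units is the
\emph{average treatment effect}
\begin{equation}\label{eq:tau}
 \tau=\frac1n\sum_{i=1}^n (y_{i,1}-y_{i,0}),
\end{equation}
where $y_{i,1}$ and $y_{i,0}$ are the outcomes of unit $i$ under treatment and
under control. The absence of an effect can be expressed by Fisher's
\emph{sharp null hypothesis} or by Neyman's \emph{weak null hypothesis},
\begin{equation}\label{eq:nulls}
 H_0^F:\{\text{no outcome depends on the assignment}\}\ \subset\ H_0^N:\{\tau=0\}.
\end{equation}
Keeping the pooled outcomes fixed and redrawing the assignment gives an exact test
of $H_0^F$, whatever the design. Under $H_0^N$, however, this resampling
distribution may have the wrong variance and the test may be liberal; see e.g.\
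\citet{ding17}.

The same difficulty arises in two-sample problems. \citet{dobler16} resolved it
for the Mann--Whitney effect with censored and tied data. They view a permuted
sample as coming from a pooled model without group differences, and they
studentize with a variance estimator that is consistent in the pooled model as
well as in the true one. The permutation test then remains exact under
exchangeability and becomes asymptotically valid under the weak hypothesis. The
device goes back to \citet{neuhaus93} and \citet{janssen97}; see also
\citet{chung13}.

For randomized experiments it has been worked out one design at a time. Complete,
stratified and factorial randomization are treated by \citet{wu21},
rerandomization by \citet{zhao21} and \citet{cohen22}, and saturation designs by
\citet{liu26}. For binary outcomes, \citet{sudijono26} obtain finite-sample
validity in three classical designs. The general framework of \citet{cohen22}
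presupposes a variance estimator that is conservative in the true model and
consistent in the pooled model. Finding conservative estimators that are sharp
under homogeneous effects in general designs is the problem studied by
\citet{chatto26}. They solve it for certain classes of designs and point out that
even the existence of a suitable variance decomposition is unclear when some
pairs of treatments cannot be observed together.

Such pairs are the rule under \emph{interference}. Conservative estimators are
available \citep{aronow13,aronow17,harshaw21}; see also \citet{klosin26} for
general sampling schemes. They can overshoot even if the treatment does nothing.
The network estimator of \citet{leung22} avoids this, but it can be
anti-conservative without further assumptions, and the correction of
\citet{gao25} inflates it. To our knowledge it has been open whether this loss is
a defect of the known estimators or is forced by the design.

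We answer this question for all designs that satisfy Conditions~\ref{cond} below.
The answer depends only on the \emph{conflict graph}, which joins two units if
some pair of their exposures is impossible. Our results go beyond the existing
ones in four respects.
\begin{enumerate}
\item If the conflict graph contains no expander of linear size, we construct a
 studentized randomization test that is exact under $H_0^F$, asymptotically valid
 under $H_0^N$, and locally as powerful as Fisher's test. Earlier results of this
 kind concern particular designs.
\item Consistency of the variance estimator is not assumed, and no condition on
 third- or fourth-order assignment probabilities is imposed. We derive
 consistency from the central limit theorem itself, in the true and in the pooled
 model.
\item If the conflict graph contains such an expander, every test that is valid
 under $H_0^N$ loses local power. This holds for all tests, and not only for
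 those built on quadratic variance bounds, which are the class optimized by
 \citet{harshaw21}.
\item For global effects on networks of bounded degree, the criterion becomes a
 property of the network alone. The closest earlier result is that of
 \citet{leung23}, who shows that cluster-robust methods for network data require
 clusters of low conductance. That result concerns a given method, whereas ours
 concerns what any method can achieve.
\end{enumerate}

Section~\ref{sec:model} sets up the model and Section~\ref{sec:stud} develops the
variance estimator. The randomization test, the impossibility theorem and the
resulting characterization are given in Section~\ref{sec:res}.
Section~\ref{sec:ex} applies them to particular designs, and
Section~\ref{sec:dis} states what remains open. All proofs are collected in
Appendix~\ref{sec:proofs}.

\section{Notation, design, and estimators}\label{sec:model}

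The assignment $Z$ is drawn from a known distribution with finite support, the
\emph{design}. It gives unit $i$ an \emph{exposure} $D_i=D_i(Z)\in\{1,0,*\}$. We
compare the exposures $1$ and $0$, and $*$ stands for all others. Without
interference $D_i$ is the treatment of unit $i$ and $*$ does not occur.

A \emph{schedule} $y$ consists of non-random functions $z\mapsto y_i(z)$,
$i=1,\dots,n$, such that $y_i(z)=y_{i,a}$ whenever $D_i(z)=a\in\{0,1\}$. We
observe $Z$ and $Y=(y_i(Z))_{i\le n}$. A vector $x\in\R^n$ is identified with the
constant schedule $y_i(z)\equiv x_i$. These are the schedules that satisfy
$H_0^F$.

It is convenient to index potential outcomes by
$k=(i,a)\in K=\{1,\dots,n\}\times\{0,1\}$. Put
\[
 I_k=\ind\{D_i=a\},\quad \pi_k=E I_k,\quad \pi_{kl}=E I_kI_l,\quad
 s_k=\frac{I_k}{\pi_k}-1,\quad \epsilon_k=2a-1,\quad u_k=\epsilon_k y_{i,a}.
\]
The covariance matrix $R$ of $s=(s_k)_{k\in K}$ has the entries
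$R_{kl}=\pi_{kl}/(\pi_k\pi_l)-1$. The quantities
$\wh u_k=u_kI_k/\pi_k=u_k(1+s_k)$ are observable, and the Horvitz--Thompson
estimator is $\wh\tau=n^{-1}\sum_k\wh u_k$. Writing $V_n=\sqrt n\,\wh\tau$, we
have
\begin{equation}\label{eq:lin}
 V_n=\sqrt n\,\tau+\frac{u's}{\sqrt n},\qquad
 \sigma^2=\sigma^2(y)=\var(V_n)=\frac{u'Ru}{n}.
\end{equation}
We consider a sequence of designs with $n\to\infty$. Throughout, $\|\cdot\|$ is
the Euclidean or the operator norm and $\|\cdot\|_F$ is the Frobenius norm.

\begin{cond}\label{cond}
There are constants $\eta>0$ and $\lambda<\infty$ such that the following hold.
\begin{itemize}
\item[(C1)] All $\pi_k\ge\eta$, and each $\pi_{kl}$ is either zero or at least
 $\eta$.
\item[(C2)] $\|R\|\le\lambda$.
\item[(C3)] For every sequence of vectors $v\in\R^K$ with uniformly bounded
 entries,
 \[
  E\exp(\mathrm i\,v's/\sqrt n)-\exp\{-v'Rv/(2n)\}\longrightarrow0 .
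 \]
\end{itemize}
\end{cond}

Condition (C2) says that $\wh\tau$ is root-$n$ consistent for all outcomes with
bounded mean square. Condition (C3) says that it is asymptotically normal for
bounded outcomes.

Sequences of schedules may be indexed by any infinite set of sample sizes. Such a
sequence is called \emph{regular} if
\begin{equation}\label{eq:mom}
 \sup_n\frac1n\sum_{i=1}^n\max_z y_i(z)^4<\infty
\end{equation}
and if, for some $c>0$, we have $\sigma^2(y)\ge c$ eventually and
$P(\sigma^2(Y)\ge c)\to1$. Here $\sigma^2(Y)$ is the variance in the
\emph{pooled model}, that is, under the constant schedule $Y$. The sequence is
called \emph{local} if $\max_{i,z}|y_i(z)-x_i|=O(n^{-1/2})$ for some vectors
$x\in\R^n$.

Fix $\alpha\in(0,1/2)$ and let $z_\alpha=\Phi^{-1}(1-\alpha)$. Let $Z^*$ be an
independent copy of $Z$. Fisher's test $\varphi_n^F$ rejects if $V_n(Z,Y)$ exceeds
the conditional $(1-\alpha)$-quantile of $V_n(Z^*,Y)$ given $Z$. Its local power
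will be our benchmark.

\begin{thm}\label{thm:weak}
Assume Conditions~\ref{cond}.
\begin{itemize}
\item[(i)] Along every regular sequence,
 $(V_n-\sqrt n\,\tau)/\sigma\oDo N(0,1)$.
\item[(ii)] Along every regular local sequence,
 $E\varphi_n^F-\Phi(\sqrt n\,\tau/\sigma-z_\alpha)\to0$.
\end{itemize}
\end{thm}

\begin{defi}
A sequence of tests $\varphi_n=\varphi_n(Z,Y)\in[0,1]$ is \emph{valid} if
$\limsup E\varphi_n\le\alpha$ along every regular sequence with $\tau=0$. It is
\emph{lossless} if $\liminf(E\varphi_n-E\varphi_n^F)\ge0$ along every regular
local sequence with $\tau>0$.
\end{defi}

\section{Variance estimation and the conflict graph}\label{sec:stud}

If $\pi_{kl}=0$, the product $u_ku_l$ enters $\sigma^2$ with the coefficient
$-1/n$ but is never observed. The \emph{conflict graph} $G_n$ on $\{1,\dots,n\}$
joins $i\ne j$ if $\pi_{(i,a),(j,a')}=0$ for some $a,a'\in\{0,1\}$. A closely
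related graph is used by \citet{kandiros24} to construct designs. Since
$\sum_lR_{kl}^2\le\lambda^2$, each $k\in K$ has at most $d=\lambda^2$ partners $l$
with $\pi_{kl}=0$. Hence $G_n$ has degrees at most $2d$.

A sequence of graphs is \emph{separable} if the vertices can be partitioned into
blocks such that
\begin{equation}\label{eq:sep}
 m_n=\text{largest block size}=o(n),\qquad
 c_n=\text{number of edges between blocks}=o(n).
\end{equation}
A vertex set $S$ is \emph{$\gamma$-expanding} if every $A\subset S$ with
$|A|\le|S|/2$ is joined to $S\setminus A$ by at least $\gamma|A|$ edges. The
following alternative is a standard fact about separators, cf.\
\citet{krivelevich18}. We include its short proof.

\begin{lemma}\label{lem:graph}
A sequence of graphs with at most $2n$ vertices is not separable if and only if,
for some $\gamma_0\in(0,1]$ and infinitely many $n$, there is a
$\gamma_0$-expanding set with at least $\gamma_0n$ vertices.
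\end{lemma}

Fix a partition of the units. We write $k=(i,a)\in b$ if unit $i$ lies in the
block $b$. Our estimator of $\sigma^2$ is
\begin{equation}\label{eq:varest}
 \wh\sigma^2=\frac1n\sum_b\Big(\sum_{k\in b}\wh u_k\Big)^2
 +\frac1n\sum_{k,l}\Omega_{kl}\,\wh u_k\wh u_l .
\end{equation}
Here $\Omega_{kl}=R_{kl}/(1+R_{kl})$ if $k$ and $l$ lie in different blocks and
$\pi_{kl}>0$, and $\Omega_{kl}=0$ otherwise. The first term is familiar from
matched designs \citep{imai08,fogarty18}. It absorbs the unobservable products
within blocks. The second term estimates the observable products between blocks,
and the unobservable ones between blocks are dropped. Apart from this omission,
\eqref{eq:varest} is a decomposition-based estimator of the kind introduced by
\citet{mukerjee18}.

The consistency of such estimators is usually obtained from conditions on
fourth-order assignment probabilities. The next lemma makes these unnecessary.
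Its proof adapts the Gaussian mixing argument behind the converse of the
Diaconis--Freedman theorem on random projections; see \citet{duembgen13}.

\begin{lemma}\label{lem:quad}
Assume (C2) and (C3). Let $A=A_n$ be positive semidefinite $K\times K$ matrices
with $\sum_kA_{kk}^2=O(n)$ and $\|A\|_F=o(n)$. Then
$\{s'As-\tr(AR)\}/n\oPo0$.
\end{lemma}

Let $\theta_b=\sum_{i\in b}(y_{i,1}-y_{i,0})$ and $h_n=n^{-1}\sum_b\theta_b^2$.

\begin{thm}\label{thm:var}
Assume Conditions~\ref{cond} and let the partitions of $G_n$ satisfy
\eqref{eq:sep}. Along every sequence of schedules with \eqref{eq:mom},
\[
 \wh\sigma^2=\sigma^2+h_n+o_p(1+h_n).
\]
Moreover, $h_n=0$ under $H_0^F$, $h_n\to0$ along local sequences, and
$h_n=O(m_n)$ in general.
\end{thm}

Thus $\wh\sigma^2$ is asymptotically conservative in the true model and consistent
in the pooled model. The studentized statistic is
$T_n=T_n(Z,Y)=V_n/\wh\sigma$, with $T_n=0$ if $\wh\sigma^2\le0$.

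\section{Resampling the Horvitz--Thompson statistic}\label{sec:res}

\subsection{Pooled re-randomization}

Following the scheme of \citet{dobler16}, we recompute the estimator and its
variance estimate from the pooled outcomes under a fresh assignment. This gives
$T_n^*=T_n(Z^*,Y)$. Let $c_n^*(\alpha)$ be its conditional $(1-\alpha)$-quantile
given $Z$, and put $\varphi_n^*=\ind\{T_n>c_n^*(\alpha)\}$.

\begin{thm}\label{thm:perm}
Assume Conditions~\ref{cond} and let the partitions of $G_n$ satisfy
\eqref{eq:sep}. The test $\varphi_n^*$ has level $\alpha$ under $H_0^F$ for every
$n$. Along every regular sequence, whatever the value of $\tau$,
\begin{equation}\label{eq:permlimit}
 \sup_{t\in\R}\big|P(T_n^*\le t\mid Z)-\Phi(t)\big|\oPo0 ,
\end{equation}
and the following hold.
\begin{itemize}
\item[(i)] If $\tau\le0$, then $\limsup E\varphi_n^*\le\alpha$.
\item[(ii)] If the sequence is local, then $E|\varphi_n^*-\varphi_n^F|\to0$.
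\item[(iii)] If $\liminf\tau>0$, then $E\varphi_n^*\to1$.
\end{itemize}
In particular, $\varphi_n^*$ is valid and lossless.
\end{thm}

\subsection{Designs with expanders}

Separability might appear to be a requirement of the estimator \eqref{eq:varest}
only. In fact it is required by every procedure. We call a variance estimator
$\wt\sigma^2=\wt\sigma^2(Z,Y)$ \emph{Neymanian} if it has two properties. First,
$P(\wt\sigma^2<\sigma^2-\varepsilon)\to0$ for all $\varepsilon>0$ along every
regular sequence. Second, $\wt\sigma^2-\sigma^2\oPo0$ along every regular sequence
that satisfies $H_0^F$.

\begin{thm}\label{thm:imposs}
Assume Conditions~\ref{cond} and suppose that $(G_n)$ is not separable. Then no
sequence of tests is both valid and lossless, and no variance estimator is
Neymanian.
\end{thm}

The proof uses the Laplacian of the expander to generate heterogeneous effects
that average to zero. Up to a perturbation of bounded rank, the correlations that
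this creates between units sit on pairs that are never observed together. The
data therefore look like data without any effect. The spectral gap of the expander
lets these hidden correlations increase $\sigma^2$ by a fixed amount.

Theorems~\ref{thm:var}, \ref{thm:perm} and~\ref{thm:imposs} and
Lemma~\ref{lem:graph} combine to give our main result.

\begin{thm}\label{thm:main}
Under Conditions~\ref{cond} the following statements are equivalent.
\begin{itemize}
\item[(a)] For every $\gamma_0\in(0,1]$ and all large $n$, the conflict graph has
 no $\gamma_0$-expanding set with at least $\gamma_0n$ vertices.
\item[(b)] There is a studentized randomization test that has level $\alpha$ under
 $H_0^F$ for every $n$ and is valid and lossless.
\item[(c)] There is a valid and lossless test.
\item[(d)] There is a Neymanian variance estimator.
\end{itemize}
\end{thm}

\begin{rem}
The schedules used to prove Theorem~\ref{thm:imposs} depend on the assignment only
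through each unit's own exposure. Assuming this form of interference therefore
does not remove the loss. If $\pi_{(i,1)}$ and $\pi_{(i,0)}$ do not depend on $i$,
the local alternatives used in the proof have a constant effect.
\end{rem}

\section{Application to particular designs}\label{sec:ex}

We begin with experiments without interference. If all pairs of treatments are
possible, then $G_n$ has no edges and blocks of size one can be used. In matched,
finely stratified and cluster designs with groups of bounded size, conflicts occur
within groups, and the groups serve as blocks. Equal allocation always leads to
separability.

\begin{cor}\label{cor:half}
Suppose that $*$ does not occur, that $\pi_k=1/2$ for all $k$, and that
Conditions~\ref{cond} hold. Then statements (a)--(d) of Theorem~\ref{thm:main} are
true.
\end{cor}

Next, let the units be the vertices of a network $\mathcal N_n$ with degrees at
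most $g$. Treat them independently with probability $p\in(0,1)$, where $g$ and $p$
are fixed. Let $D_i=1$ if unit $i$ and all its neighbours are treated, $D_i=0$ if
none of them is, and $D_i=*$ otherwise. Then $\tau$ is the \emph{global treatment
effect} in the neighbourhood interference model; cf.\ \citet{aronow17}.

\begin{cor}\label{cor:net}
This experiment satisfies Conditions~\ref{cond}. Statements (a)--(d) of
Theorem~\ref{thm:main} are true if and only if $(\mathcal N_n)$ is separable.
\end{cor}

Boxes in $\mathbb Z^r$ are separable, as one sees by cutting them into smaller
boxes. Planar networks of bounded degree are separable by the separator theorem of
\citet{lipton79}. Spatial experiments of these kinds therefore admit an exact,
valid and lossless test. In contrast, a random $g$-regular network with $g\ge3$ is
$\gamma_0$-expanding for a fixed $\gamma_0>0$ with probability tending to one
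\citep{bollobas88}. On such networks, every variance estimator that is consistent
in the absence of effects is anti-conservative for some regular sequence of
schedules.

The negative case also occurs without interference. Give independent uniform marks
to the vertices of a $g$-regular expander, and treat each vertex whose mark exceeds
those of its neighbours. The probabilities $\pi_k$ and $\pi_{kl}$ are multiples of
$1/(2g+2)!$, so (C1) holds. Conditions (C2) and (C3) follow from local dependence
as in the proof of Corollary~\ref{cor:net}. Neighbours are never both treated, so
$G_n$ contains the expander and Theorem~\ref{thm:imposs} applies. Hence the
studentized test of \citet{wu21} has no lossless extension to all asymptotically
normal designs.

\section{Summary and discussion}\label{sec:dis}

We have characterized, under Conditions~\ref{cond}, the experiments in which a
test can be exact for Fisher's hypothesis and asymptotically valid for Neyman's
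without losing local power. Whenever any valid and lossless test exists, the
studentized randomization test $\varphi_n^*$ is one. Otherwise the obstacle is an
expander formed by units whose exposures cannot be observed together, and no
improvement of the variance estimator can remove it.

Several questions are not settled here. Condition (C1) excludes pair probabilities
that are positive but tend to zero, and with them networks of growing degree.
Condition (C3) excludes designs with non-normal limits. For non-separable designs
we show that the loss is positive but do not determine its smallest size. The
lower bound uses outcomes with bounded fourth moments, and we make no claim about
binary outcomes. Finally, apart from exactness under $H_0^F$, the results are
asymptotic. We have not studied numerically how the partition should be chosen in
small experiments.

\appendix
\section{Proofs}\label{sec:proofs}

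We repeatedly use the following principle. If a convergence holds along every
sequence chosen from sets $\mathcal S_n$, then it holds uniformly over
$\mathcal S_n$. If $\mathcal S_n$ has probability tending to one, the convergence
therefore carries over to random elements. We also use that, for
$\xi\sim N(0,C)$ and a symmetric matrix $B$,
\begin{equation}\label{eq:gq}
 E\,\xi'B\xi=\tr(BC),\qquad
 \var(\xi'B\xi)=2\tr(BCBC)\le2\|B\|^2\|C\|_F^2 .
\end{equation}

\medskip\noindent{\it Proof of Theorem~\ref{thm:weak}}:
Let $\sum_kv_k^4\le Mn$. Then $\|v\|^2\le n\sqrt{2M}$. Setting to zero the entries
with $|v_k|>c$ changes $v$ by a vector of squared norm at most $Mn/c^2$. By (C2),
this changes both terms in (C3) by $O(1/c)$, uniformly in $n$. Letting first
$n\to\infty$ and then $c\to\infty$ gives, for every $M$,
\begin{equation}\label{eq:clt}
 \sup_{v:\ \sum_kv_k^4\le Mn}
 \big|E\exp(\mathrm i\,v's/\sqrt n)-\exp\{-v'Rv/(2n)\}\big|\longrightarrow0 .
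\end{equation}
Taking $v=tu/\sigma$ for $t\in\R$ proves (i).

By (i), the law of $V_n/\sigma(x)$ converges to $N(0,1)$ uniformly over constant
schedules $x$ with $\sum_ix_i^4\le Mn$ and $\sigma^2(x)\ge c$. Along a regular
sequence, $Y$ lies in such a set with probability tending to one. Hence the
critical value of $\varphi_n^F$ is $z_\alpha\sigma(Y)+o_p(1)$. As a function of
$u$, $\sigma$ is a seminorm bounded by $\sqrt{2\lambda}\max_k|u_k|$. Along a local
sequence we thus have $\sigma(Y)-\sigma(y)=O(n^{-1/2})$, and (i) yields
\begin{equation}\label{eq:fisher}
 E\big|\varphi_n^F-\ind\{V_n>z_\alpha\sigma\}\big|\longrightarrow0 .
\end{equation}
Another application of (i) proves (ii). \hfill$\Box$

\medskip\noindent{\it Proof of Lemma~\ref{lem:graph}}:
Let $S$ be $\gamma_0$-expanding with $|S|\ge\gamma_0n$. Apply the expansion
property to the intersections of $S$ with the blocks of a partition. If all blocks
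have size at most $|S|/2$, at least $\gamma_0|S|/2\ge\gamma_0^2n/2$ edges are cut.
If this happens for infinitely many $n$, then \eqref{eq:sep} fails.

Conversely, fix $\gamma_0$ and suppose that no such set exists. Start with a single
block. As long as some block $S$ has at least $\gamma_0n$ vertices, split it into
$A$ and $S\setminus A$, where $0<|A|\le|S|/2$ and fewer than $\gamma_0|A|$ edges
are cut. Charge $\gamma_0$ to each vertex of $A$. Whenever a vertex is charged, the
size of its block is at least halved. It is therefore charged at most
$1+\log_2(2/\gamma_0)$ times. The final blocks are smaller than $\gamma_0n$, and at
most $2n\gamma_0\{1+\log_2(2/\gamma_0)\}$ edges are cut. If this is possible for
every $\gamma_0$ and all large $n$, then letting $\gamma_0\to0$ slowly gives
\eqref{eq:sep}. \hfill$\Box$

\medskip\noindent{\it Proof of Lemma~\ref{lem:quad}}:
Put $Q=s'As/n$ and $q=\tr(AR)/n$. Since $\tr A=O(n)$, the sequence $q$ is bounded.
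Let $\xi\sim N(0,A)$ be independent of $Z$ and fix $t>0$. Conditioning on $Z$
gives
\[
 E\exp\big(\mathrm i\sqrt{2t}\,\xi's/\sqrt n\big)=E e^{-tQ}.
\]
We now condition on $\xi$ instead. As $E\sum_k\xi_k^4=3\sum_kA_{kk}^2=O(n)$, the
variables $n^{-1}\sum_k\xi_k^4$ are tight. By \eqref{eq:clt}, the left-hand side
equals $E\exp(-t\,\xi'R\xi/n)+o(1)$. By \eqref{eq:gq}, $\xi'R\xi/n$ has mean $q$
and variance at most $2\lambda^2\|A\|_F^2/n^2\to0$. Hence
$Ee^{-tQ}=e^{-tq}+o(1)$. Using this for $t=1$ and $t=2$ gives
$E(e^{-Q}-e^{-q})^2\to0$. Since $q$ is bounded, $Q-q\oPo0$. \hfill$\Box$

\medskip\noindent{\it Proof of Theorem~\ref{thm:var}}:
Let $u_b$ be the restriction of $u$ to the block $b$. By \eqref{eq:mom} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ub}
 \|u\|^2=O(n),\qquad \max_ku_k^2=O(\sqrt n),\qquad
 \max_b\|u_b\|^2=O(\sqrt{m_nn})=o(n).
\end{equation}
Let $R^\circ$ be the block-diagonal part of $R$.

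We first treat the first term of \eqref{eq:varest}. With
$e_b=\sum_{k\in b}u_ks_k$ it equals
\[
 h_n+\frac2n\sum_b\theta_be_b+\frac1n\sum_be_b^2 .
\]
The middle term is centred, and its variance is at most
$4\lambda n^{-2}\sum_b\theta_b^2\|u_b\|^2=o(1)\,h_n$. Further,
$\sum_be_b^2=s'As$, where $A$ is block-diagonal with blocks $u_bu_b'$. This matrix
is positive semidefinite with $A_{kk}=u_k^2$, and
$\|A\|_F^2=\sum_b\|u_b\|^4=o(n^2)$ by \eqref{eq:ub}. By Lemma~\ref{lem:quad}, the
first term of \eqref{eq:varest} is
\begin{equation}\label{eq:first}
 h_n+u'R^\circ u/n+o_p(1+h_n).
\end{equation}

For the second term we bound $\|\Omega\|$. Both $R$ and $R^\circ$ are positive
semidefinite with norm at most $\lambda$, so $\|R-R^\circ\|\le\lambda$. The matrix
$\Omega-(R-R^\circ)$ vanishes within blocks. Between blocks its entries are
$-R_{kl}^2/(1+R_{kl})$ if $\pi_{kl}>0$, and $1=R_{kl}^2$ if $\pi_{kl}=0$. In the
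first case $1+R_{kl}\ge\eta$ by (C1). The absolute row sums are thus at most
$\lambda^2/\eta$, and $\|\Omega\|\le c_0=\lambda+\lambda^2/\eta$.

With $\Delta=\diag(u)$ we have $\wh u=u+\Delta s$ and
\[
 \wh u'\Omega\wh u=u'\Omega u+2u'\Omega\Delta s
 +s'\Delta(\Omega+c_0I)\Delta s-s'(c_0\Delta^2)s .
\]
The linear term has variance at most
$4\lambda c_0^2\|u\|^2\max_ku_k^2=O(n^{3/2})$. The matrices of the two quadratic
forms are positive semidefinite and have diagonal entries $c_0u_k^2$. Their
squared Frobenius norms are bounded by operator norm times trace, which is
$O(n^{3/2})$. Lemma~\ref{lem:quad} therefore gives
$\wh u'\Omega\wh u=E\,\wh u'\Omega\wh u+o_p(n)$. Since
$E\wh u_k\wh u_l=(1+R_{kl})u_ku_l$,
\[
 E\,\wh u'\Omega\wh u=u'(R-R^\circ)u+\sum_{(k,l)\in\mathcal C}u_ku_l ,
\]
where $\mathcal C$ is the set of ordered pairs in different blocks with
$\pi_{kl}=0$. We have $|\mathcal C|\le8c_n$ and
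$\sum_{\mathcal C}u_k^2u_l^2\le d\sum_ku_k^4$. The last sum in the display is
therefore $O(\sqrt{c_nn})=o(n)$. Adding \eqref{eq:first} proves the expansion.

Under $H_0^F$ all $\theta_b$ vanish. Along local sequences
$\theta_b=O(|b|/\sqrt n)$, so that $h_n=O(m_n/n)$. In general,
$\theta_b^2\le m_n\sum_{i\in b}(y_{i,1}-y_{i,0})^2$ gives $h_n=O(m_n)$.
\hfill$\Box$

\medskip\noindent{\it Proof of Theorem~\ref{thm:perm}}:
Under $H_0^F$ the vector $Y$ is not random. Then $c_n^*(\alpha)$ is the
$(1-\alpha)$-quantile of $T_n$, which proves the finite-sample claim.

For constant schedules $x$ we have $\tau=h_n=0$. By Theorems~\ref{thm:weak}
and~\ref{thm:var}, the law of $T_n(Z,x)$ converges to $N(0,1)$ uniformly over
$\sum_ix_i^4\le Mn$ and $\sigma^2(x)\ge c$. Given $Z$, the statistic $T_n^*$ has
this law with $x=Y$. This proves \eqref{eq:permlimit}, and hence
$c_n^*(\alpha)\oPo z_\alpha>0$.

By the same two theorems,
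\[
 T_n=\frac{\sqrt n\,\tau+\sigma N_n}{\sqrt{\sigma^2+h_n}}\,\{1+o_p(1)\},
 \qquad N_n\oDo N(0,1).
\]
If $\tau\le0$, rejection implies $N_n>z_\alpha-o_p(1)$, which gives (i). Along a
local sequence $h_n\to0$ and $\sqrt n\,\tau=O(1)$. Thus $T_n=V_n/\sigma+o_p(1)$,
and (ii) follows from \eqref{eq:fisher}. If $\liminf\tau>0$, then $h_n=o(n)$
implies $T_n\oPo\infty$, which is (iii). \hfill$\Box$

\medskip\noindent{\it Proof of Theorem~\ref{thm:imposs}}:
We compare three distributions on schedules. Under each of them the schedule is
drawn independently of $Z$. We write $P_0,P_1,P_2$ for the resulting joint laws
and $E_0,E_1,E_2$ for the expectations.

\smallskip\noindent{\it Step 1: an expander among the potential outcomes.}
Let $H_n$ be the graph on $K$ that joins $k$ and $l$ if $\pi_{kl}=0$. Its degrees
are at most $d$. It joins $(i,0)$ and $(i,1)$, so $d\ge1$. Given a partition of
$H_n$, put unit $i$ into the block of $(i,1)$. If this cuts an edge $\{i,j\}$ of
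$G_n$, then the partition of $H_n$ cuts an edge on a path from $(i,1)$ to $(j,1)$
that uses only these two units. Each edge of $H_n$ serves in this way for at most
$2d$ edges of $G_n$. Since $(G_n)$ is not separable, neither is $(H_n)$.

By Lemma~\ref{lem:graph} we may pass to a subsequence along which $H_n$ has a
$\gamma_0$-expanding set $S$ with $|S|\ge\gamma_0n$. Let $L$ be the Laplacian of
the graph induced on $S$. Cheeger's inequality states that a
$\gamma_0$-expanding graph with degrees at most $d$ has second smallest Laplacian
eigenvalue at least $\gamma=\gamma_0^2/(2d)$; see \citet{mohar89}. Hence
\[
 \Lambda=L-\gamma I+\frac{\gamma}{|S|}\,\ind\ind'
\]
is positive semidefinite on $\R^S$, with $\Lambda\ind=0$ and $\|\Lambda\|\le2d$.
Extend $\Lambda$ by zeros to $K\times K$. Put $\ell_k=L_{kk}-\gamma\in[0,d]$ for
$k\in S$ and $\ell_k=0$ otherwise.

\smallskip\noindent{\it Step 2: the sharp null.}
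Under $P_0$ the schedule is the constant schedule $X\sim N(0,I_n)$. Let
$\omega_i=s_{(i,1)}-s_{(i,0)}$, so that $V_n=\omega'Y/\sqrt n$. The vector $\omega$
is centred with $\|\cov(\omega)\|\le2\lambda$, and
\[
 \nu_n=\frac1n E\|\omega\|^2=\frac1n\sum_k\frac1{\pi_k}\in[4,2/\eta].
\]
Passing to a further subsequence, we assume that $\nu_n\to\nu$. By \eqref{eq:gq},
$\sigma^2(X)=X'\cov(\omega)X/n\oPo\nu$. Also $n^{-1}\sum_iX_i^4\oPo3$. There are
thus sets $\mathcal A_n$ of constant schedules, with probability tending to one,
such that every sequence chosen from them is regular and has $\sigma^2\to\nu$.

\smallskip\noindent{\it Step 3: a weak null that resembles it.}
Let $U\sim N(0,\Lambda)$ be independent of $X$. Put
$t=\gamma\gamma_0/(8d^2)\le1/(8d)$ and $r_k=\sqrt{1-t\ell_k}\in[1-td,1]$. Define a
schedule $\wt y$ by
\[
 \wt y_{i,a}=r_kX_i+\sqrt t\,\epsilon_kU_k\quad\text{for }k=(i,a),\qquad
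 \wt y_i(z)=X_i\quad\text{if }D_i(z)=* .
\]
Since $\sum_kU_k=0$, its average effect is $\wt\tau=\beta'X/n$, where
$\beta_i=r_{(i,1)}-r_{(i,0)}$ and $|\beta_i|\le td$. Under $P_1$ the schedule $y$
is obtained from $\wt y$ by subtracting $\wt\tau$ from every $\wt y_{i,1}$. Thus
$\tau=0$ exactly.

Let $C$ be the covariance matrix of $\wt u_k=\epsilon_k\wt y_{i,a}$, so that
$\|C\|\le2+2td\le3$. If $k\ne l$ and $\pi_{kl}>0$, then $k$ and $l$ belong to
different units and are not adjacent in $H_n$. On the diagonal, $r_k^2$
compensates for $t\ell_k$. Therefore
\begin{equation}\label{eq:C}
 C_{kl}=\ind\{k=l\}+\frac{t\gamma}{|S|}\,\ind\{k,l\in S\}
 \qquad\text{whenever }\pi_{kl}>0 .
\end{equation}

Now condition on $Z$. Under $P_0$ we have $Y\sim N(0,I_n)$. By \eqref{eq:C}, the
observed outcomes $\wt Y$ of the schedule $\wt y$ are centred Gaussian with
covariance $I_n+t\gamma ww'$. Here $w_i=\epsilon_k/\sqrt{|S|}$ if
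$k=(i,D_i)\in S$ and $w_i=0$ otherwise, so $\|w\|\le1$. Under $P_1$ we observe
$Y=\wt Y-\wt\tau f$ with $f_i=\ind\{D_i=1\}$. The vector
$\rho=\cov(\wt Y,\wt\tau)$ satisfies $\|\rho\|\le td/\sqrt n$. Moreover
$\|f\|\le\sqrt n$ and $\var(\wt\tau)\le t^2d^2/n$. Hence $Y\sim N(0,I_n+J)$, where
\[
 J=t\gamma ww'-\rho f'-f\rho'+\var(\wt\tau)ff'
\]
has rank at most $3$ and $\|J\|\le t\gamma+2td+t^2d^2\le4td\le1/2$. The likelihood
ratio of $N(0,I_n+J)$ to $N(0,I_n)$ has second moment
$\det(I_n-J^2)^{-1/2}\le(4/3)^{3/2}<2$ under the latter law. The law of $Z$ is the
same under $P_0$ and $P_1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:contig}
 E_1F\le\sqrt{2E_0F}\qquad\text{for every statistic }F=F(Z,Y)\in[0,1].
\end{equation}

\smallskip\noindent{\it Step 4: the variance is larger under $P_1$.}
We have $1+R_{kl}=0$ if $\pi_{kl}=0$, and $1+R_{kk}=1/\pi_k$. Using \eqref{eq:C},
$\sum_{k,l}C_{kl}=\|\beta\|^2$ and $\sum_{k,l\in S}R_{kl}\ge0$, we obtain
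\begin{align*}
 nE_1\sigma^2(\wt y)&=\sum_{k,l}(1+R_{kl})C_{kl}-\sum_{k,l}C_{kl}
 =n\nu_n+\frac{t\gamma}{|S|}\sum_{k,l\in S}(1+R_{kl})-\|\beta\|^2\\
 &\ge n\,(\nu_n+t\gamma\gamma_0-t^2d^2)=n\,(\nu_n+\tfrac78t\gamma\gamma_0).
\end{align*}
By \eqref{eq:gq}, $\sigma^2(\wt y)$ has variance $O(1/n)$. Also
$|\sigma(y)-\sigma(\wt y)|\le\sqrt{2\lambda}\,|\wt\tau|\oPo0$. With
$\kappa=t\gamma\gamma_0/2>0$ it follows that
$P_1(\sigma^2(y)\ge\nu+\kappa)\to1$.

We next check regularity. The norm $(\sum_kU_k^4)^{1/4}$ has mean $O(n^{1/4})$ and
is a $\sqrt{2d}$-Lipschitz function of a standard normal vector. By the Gaussian
Poincar\'e inequality its variance is at most $2d$. Hence the average in
\eqref{eq:mom} is bounded by a fixed constant with $P_1$-probability tending to
one. By Step~2 and \eqref{eq:contig}, $P_1(\sigma^2(Y)<2)\to0$. By Markov's
inequality, the conditional probability of this event given $y$ tends to zero in
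probability. There are thus sets $\mathcal B_n$ of schedules, with
$P_1$-probability tending to one, such that every sequence chosen from them is
regular and has $\tau=0$ and $\sigma^2\ge\nu+\kappa$.

Let $\psi_n=\ind\{V_n>z_\alpha\sqrt\nu\}$. Theorem~\ref{thm:weak}(i), applied
uniformly over $\mathcal B_n$, gives
\begin{equation}\label{eq:size}
 \liminf E_1\psi_n\ge1-\Phi\Big(z_\alpha\sqrt{\nu/(\nu+\kappa)}\Big)>\alpha .
\end{equation}

\smallskip\noindent{\it Step 5: variance estimators.}
Suppose that $\wt\sigma^2$ is Neymanian. By Step~2, $\wt\sigma^2\to\nu$ in
$P_0$-probability. By \eqref{eq:contig} the same holds in $P_1$-probability. On
the other hand, conservativeness along $\mathcal B_n$ gives
$P_1(\wt\sigma^2<\nu+\kappa/2)\to0$. This is a contradiction.

\smallskip\noindent{\it Step 6: tests.}
Suppose that $\varphi_n$ is valid and lossless. Validity along $\mathcal A_n$ and
$\mathcal B_n$ gives
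\begin{equation}\label{eq:valid}
 \limsup E_0\varphi_n\le\alpha,\qquad \limsup E_1\varphi_n\le\alpha .
\end{equation}
Under $P_2$ let $y_i(z)=X_i+\omega_i(z)/\sqrt n$. This is a schedule, because
$\omega_i$ is a function of $D_i$. For $X\in\mathcal A_n$ it yields regular local
sequences with $\sqrt n\,\tau=\nu_n$ and $\sigma^2\to\nu$. Losslessness and
Theorem~\ref{thm:weak}(ii) therefore imply
\begin{equation}\label{eq:power}
 \liminf E_2\varphi_n\ge\Phi(\sqrt\nu-z_\alpha).
\end{equation}

Put $\wh\nu=\|\omega\|^2/n=\nu_n+n^{-1}\sum_ks_k/\pi_k$. It is bounded by
$\eta^{-2}$, and $\wh\nu\oPo\nu$ by (C2). Given $Z$, the statistic $V_n$ has the
law $N(0,\wh\nu)$ under $P_0$ and the law $N(\wh\nu,\wh\nu)$ under $P_2$. Hence
$E_0\psi_n\to\alpha$ and $E_2\psi_n\to\Phi(\sqrt\nu-z_\alpha)$. The likelihood
ratio of the data under $P_2$ and $P_0$ is $\exp(V_n-\wh\nu/2)$. Its distance from
$\exp(V_n-\nu/2)$ in $L^1(P_0)$ is $E|1-e^{(\wh\nu-\nu)/2}|$, which tends to zero.

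We conclude by the Neyman--Pearson argument. Let
$q=\exp(z_\alpha\sqrt\nu-\nu/2)$. The factors $\psi_n-\varphi_n$ and
$e^{V_n-\nu/2}-q$ never have opposite signs, so
\[
 E_0\big\{|\psi_n-\varphi_n|\,|e^{V_n-\nu/2}-q|\big\}
 =E_2(\psi_n-\varphi_n)-q\,E_0(\psi_n-\varphi_n)+o(1).
\]
By \eqref{eq:valid} and \eqref{eq:power}, the right-hand side has limit superior
at most zero. Under $P_0$ the limit law of $V_n$ has no atoms, so
$E_0|\psi_n-\varphi_n|\to0$. By \eqref{eq:contig}, also
$E_1|\psi_n-\varphi_n|\to0$. Now \eqref{eq:size} gives
$\liminf E_1\varphi_n>\alpha$, which contradicts \eqref{eq:valid}. \hfill$\Box$

\medskip\noindent{\it Proof of Theorem~\ref{thm:main}}:
By Lemma~\ref{lem:graph}, (a) is equivalent to the separability of $(G_n)$. It
implies (b) by Theorem~\ref{thm:perm} and (d) by Theorem~\ref{thm:var}. Clearly
(b) implies (c). By Theorem~\ref{thm:imposs}, each of (c) and (d) implies (a).
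\hfill$\Box$

\medskip\noindent{\it Proof of Corollary~\ref{cor:half}}:
Two binary variables with means $1/2$ that omit a pair of values are almost surely
equal or almost surely complementary. This relation is transitive. The components
of $G_n$ are therefore cliques, and they have at most $2d+1$ vertices. Taking them
as blocks gives \eqref{eq:sep}. \hfill$\Box$

\medskip\noindent{\it Proof of Corollary~\ref{cor:net}}:
Condition (C1) holds with $\eta=\min(p,1-p)^{2g+2}$. Each $s_k$ is bounded and
depends only on the treatments in one closed neighbourhood. The $s_k$ thus have a
dependency graph of bounded degree. In particular, every row of $R$ has a bounded
number of non-zero entries, each of them bounded, which gives (C2).

A sum of $O(n)$ uniformly bounded variables with a dependency graph of bounded
degree is asymptotically normal if its variance is of order $n$ \citep{baldi89}.
This gives (C3) along subsequences on which $v'Rv/n$ has a positive limit. If the
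limit is zero, both terms in (C3) tend to one.

Two distinct units are in conflict if and only if their closed neighbourhoods
meet, that is, if their distance in $\mathcal N_n$ is at most two. Hence $G_n$
contains $\mathcal N_n$. Conversely, every edge of $\mathcal N_n$ lies on at most
$2g$ paths of length one or two. A partition that cuts $c$ edges of $\mathcal N_n$
thus cuts at most $2gc$ edges of $G_n$. So $(G_n)$ is separable if and only if
$(\mathcal N_n)$ is, and Theorem~\ref{thm:main} applies. \hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem[Aronow and Samii(2013)]{aronow13}
P.~M. Aronow and C.~Samii. Conservative variance estimation for sampling designs
with zero pairwise inclusion probabilities. \emph{Survey Methodology},
39:231--241, 2013.

\bibitem[Aronow and Samii(2017)]{aronow17}
P.~M. Aronow and C.~Samii. Estimating average causal effects under general
interference, with application to a social network experiment.
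\emph{Ann. Appl. Stat.}, 11:1912--1947, 2017.

\bibitem[Baldi and Rinott(1989)]{baldi89}
P.~Baldi and Y.~Rinott. On normal approximations of distributions in terms of
dependency graphs. \emph{Ann. Probab.}, 17:1646--1650, 1989.

\bibitem[Bollob\'as(1988)]{bollobas88}
B.~Bollob\'as. The isoperimetric number of random regular graphs.
\emph{European J. Combin.}, 9:241--244, 1988.

\bibitem[Chattopadhyay and Imbens(2026)]{chatto26}
A.~Chattopadhyay and G.~W. Imbens. Neymanian inference in randomized experiments.
\emph{J. Causal Inference}, 14(1), 2026. arXiv:2409.12498.

\bibitem[Chung and Romano(2013)]{chung13}
E.~Chung and J.~P. Romano. Exact and asymptotically robust permutation tests.
\emph{Ann. Statist.}, 41:484--507, 2013.

\bibitem[Cohen and Fogarty(2022)]{cohen22}
P.~L. Cohen and C.~B. Fogarty. Gaussian prepivoting for finite population causal
inference. \emph{J. R. Stat. Soc. B}, 84:295--320, 2022.

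\bibitem[Ding(2017)]{ding17}
P.~Ding. A paradox from randomization-based causal inference.
\emph{Statist. Sci.}, 32:331--345, 2017.

\bibitem[Dobler and Pauly(2016)]{dobler16}
D.~Dobler and M.~Pauly. Bootstrap- and permutation-based inference for the
Mann--Whitney effect for right-censored and tied data. arXiv:1605.04729, 2016.

\bibitem[D\"umbgen and Del Conte-Zerial(2013)]{duembgen13}
L.~D\"umbgen and P.~Del Conte-Zerial. On low-dimensional projections of
high-dimensional distributions. \emph{IMS Collections}, 9:91--104, 2013.

\bibitem[Fogarty(2018)]{fogarty18}
C.~B. Fogarty. On mitigating the analytical limitations of finely stratified
experiments. \emph{J. R. Stat. Soc. B}, 80:1035--1056, 2018.

\bibitem[Gao and Ding(2025)]{gao25}
M.~Gao and P.~Ding. Causal inference in network experiments: regression-based
analysis and design-based properties. \emph{J. Econometrics}, 2025.
arXiv:2309.07476.

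\bibitem[Harshaw et~al.(2021)]{harshaw21}
C.~Harshaw, J.~A. Middleton, and F.~S\"avje. Optimized variance estimation under
interference and complex experimental designs. arXiv:2112.01709, 2021.

\bibitem[Imai(2008)]{imai08}
K.~Imai. Variance identification and efficiency analysis in randomized experiments
under the matched-pair design. \emph{Stat. Med.}, 27:4857--4873, 2008.

\bibitem[Janssen(1997)]{janssen97}
A.~Janssen. Studentized permutation tests for non-i.i.d.\ hypotheses and the
generalized Behrens--Fisher problem. \emph{Statist. Probab. Lett.}, 36:9--21, 1997.

\bibitem[Kandiros et~al.(2024)]{kandiros24}
V.~Kandiros, C.~Pipis, C.~Daskalakis, and C.~Harshaw. The conflict graph design:
estimating causal effects under arbitrary neighborhood interference.
arXiv:2411.10908, 2024.

\bibitem[Klosin and Roth(2026)]{klosin26}
S.~Klosin and J.~Roth. Simple standard errors for complicated (quasi-)experimental
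designs. arXiv:2610.12674, 2026.

\bibitem[Krivelevich(2018)]{krivelevich18}
M.~Krivelevich. Finding and using expanders in locally sparse graphs.
\emph{SIAM J. Discrete Math.}, 32:611--623, 2018.

\bibitem[Leung(2022)]{leung22}
M.~P. Leung. Causal inference under approximate neighborhood interference.
\emph{Econometrica}, 90:267--293, 2022.

\bibitem[Leung(2023)]{leung23}
M.~P. Leung. Network cluster-robust inference. \emph{Econometrica}, 91:641--667,
2023.

\bibitem[Lipton and Tarjan(1979)]{lipton79}
R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.}, 36:177--189, 1979.

\bibitem[Liu et~al.(2026)]{liu26}
J.~Liu, A.~M. Shaikh, and L.~Zhong. Randomization tests in randomized saturation
designs. arXiv:2607.04257, 2026.

\bibitem[Mohar(1989)]{mohar89}
B.~Mohar. Isoperimetric numbers of graphs. \emph{J. Combin. Theory Ser. B},
47:274--291, 1989.

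\bibitem[Mukerjee et~al.(2018)]{mukerjee18}
R.~Mukerjee, T.~Dasgupta, and D.~B. Rubin. Using standard tools from finite
population sampling to improve causal inference for complex experiments.
\emph{J. Amer. Statist. Assoc.}, 113:868--881, 2018.

\bibitem[Neuhaus(1993)]{neuhaus93}
G.~Neuhaus. Conditional rank tests for the two-sample problem under random
censorship. \emph{Ann. Statist.}, 21:1760--1779, 1993.

\bibitem[Sudijono et~al.(2026)]{sudijono26}
T.~Sudijono, E.~Dobriban, and E.~Tchetgen Tchetgen. On the validity of Fisher
randomization tests under the weak null. arXiv:2611.24821, 2026.

\bibitem[Wu and Ding(2021)]{wu21}
J.~Wu and P.~Ding. Randomization tests for weak null hypotheses in randomized
experiments. \emph{J. Amer. Statist. Assoc.}, 116:1898--1913, 2021.

\bibitem[Zhao and Ding(2021)]{zhao21}
A.~Zhao and P.~Ding. Covariate-adjusted Fisher randomization tests for the average
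treatment effect. \emph{J. Econometrics}, 225:278--294, 2021.

\end{thebibliography}
\end{document}
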